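\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ww}{\mathcal W}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\less}{\smallsetminus}
\newcommand{\er}{\hfill$\Diamond$}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{subsection}

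\title{Steenrod's problem for branched manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thom showed that an integral homology class need not be carried by a smooth manifold. We prove that all obstructions vanish if smooth sheets are allowed to merge tangentially. Every integral $d$-cycle in a closed oriented manifold can be approximated, in flat norm and in mass, by an embedded smooth branched submanifold with trivial normal bundle whose weights are positive integers no larger than $\lfloor d/2\rfloor+1$. This bound is sharp for every $d$, and it remains asymptotically sharp if the normal bundle is unrestricted. We also show that every closed solenoidal manifold bounds, which extends a theorem of Sullivan from dimension one to all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}

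Let $X$ be a closed oriented smooth manifold, and let $a\in H_d(X;\Z)$. Steenrod's problem~\cite{E} asks whether $a$ is the image of the fundamental class of a closed oriented $d$-manifold. Thom~\cite{T} showed that this can fail as soon as $d\ge 7$, so that a geometric representative of $a$ must give something up. One can replace $a$ by a multiple~\cite{T}, or one can admit cone-like singularities, as in the work of Sullivan~\cite{S1} and Baas~\cite{Ba}. The most precise result in the second direction is due to Almgren--Browder--Caldini--De Lellis~\cite{ABCD}. They show that every integral $d$-cycle can be approximated, in flat norm and in mass, by cycles that are smooth submanifolds outside the $(d-5)$-skeleton of a triangulation, and that the dimension of this singular set cannot be lowered.

A different way to enlarge the class of manifolds is to allow branching. Near each of its points a branched submanifold is a finite union of smooth sheets, which are tangent wherever they meet. Such spaces were introduced in dynamics by Williams~\cite{W}. Equipped with rational weights, they occur in symplectic topology as zero sets of multivalued sections~\cite{FO,CMS,Mc}, and by Thom's theorem they represent all rational homology classes. If the weights are integers, then a branched submanifold is an integral cycle, and one can ask Steenrod's question again.

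As far as we know, this question has not been answered. Locally, an integrally weighted branched submanifold cannot be told apart from the image of an immersion, and in particular it has no cone points. One might therefore expect Thom's obstructions to persist. The first main result says that they do not, even for embedded representatives and in any codimension. (See \S\ref{ss:defs} for the terminology.)

\medskip

\noindent{\bf Theorem A:} {\it Let $X$ be a closed connected oriented Riemannian manifold of dimension $n$, let $T$ be an integral $d$-cycle in $X$ with $1\le d<n$, and let $\eps>0$. Then there is an integrally weighted branched $d$-submanifold $(M,\La)$ of $X$ such that:
\begin{itemize}
\item[{\rm (i)}] $[M]-T=\p R$ for an integral current $R$ with $\mass(R)<\eps$, and $\vol(M)<\mass(T)+\eps$;
\item[{\rm (ii)}] the normal bundle of $M$ is trivial, and $\La\le \lfloor d/2\rfloor+1$;
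\item[{\rm (iii)}] outside a closed subset of $M$ of volume less than $\eps$, $M$ is an ordinary submanifold and $\La=1$.
\end{itemize}
In particular, every class in $H_d(X;\Z)$ is represented by such a branched submanifold.}

\medskip

The corresponding statement for an arbitrary topological space is Corollary~\ref{cor:steenrod}. Although Thom's obstructions no longer prevent a class from being represented, they do control the number of sheets that have to come together.

\medskip

\noindent{\bf Theorem B:} {\it
\begin{itemize}
\item[{\rm (i)}] For every $d\ge1$ there are a closed oriented manifold $X$ and a class $a\in H_d(X;\Z)$ such that every integrally weighted branched submanifold with trivial normal bundle that represents $a$ has $\max\La\ge\lfloor d/2\rfloor+1$.
\item[{\rm (ii)}] Let $p$ be an odd prime, $d\ge 2p+1$ and $k\ge3$. Then there are a closed oriented manifold $X$ of dimension $d+k$ and a class $a\in H_d(X;\Z)$ such that every integrally weighted branched submanifold that represents $a$ has $\max\La\ge p$.
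\end{itemize}}

\medskip

Thus the bound in Theorem~A~(ii) is optimal for every $d$. By (ii) and the prime number theorem, if no condition is put on the normal bundle then the optimal bound is still $(\frac12+o(1))\,d$.

The weights are what give a branched manifold its fundamental class. Our last result shows what happens in their absence, for the laminations that branched manifolds are used to approximate. A {\bf solenoidal manifold} is a compact space that is locally the product of a Euclidean ball and a Cantor set. Sullivan~\cite{S2} proved that every oriented solenoidal $1$-manifold is a boundary, using the fact that homeomorphisms of the Cantor set are products of commutators. This leaves open the cobordism classification in higher dimensions; see Verjovsky~\cite{V} for a survey of the subject. That classification turns out to be trivial, for an elementary reason.

\medskip

\noindent{\bf Theorem C:} {\it Every closed solenoidal manifold $\Ss$ of dimension $n\ge1$ is the boundary of a compact solenoidal $(n+1)$-manifold $\Ww$. If $\Ss$ is oriented, then $\Ww$ can be taken to be compatibly oriented. If every leaf of $\Ss$ is dense, then one can also arrange that every leaf of $\Ww$ is dense.}

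\medskip

No transverse measure is required on $\Ww$. For the role of measured solenoids in real homology, see Mu\~noz--P\'erez-Marco~\cite{MP}. The proof of Theorem~C, in \S\ref{ss:sol}, is independent of the rest of the paper.

\subsection{Basic definitions and facts}\label{ss:defs}

Throughout, $X$ is an oriented smooth $n$-manifold, $1\le d<n$, and $k:=n-d$. The following notion is a special case of the weighted branched submanifolds of Cieliebak--Mundet--Salamon~\cite{CMS}. We insist that the weights are integers and that the sheets do not cross transversally.

\begin{defn}\label{def:br}
An {\bf integrally weighted branched $d$-submanifold} of $X$ consists of a compact set $M\subset X$, a function $\La:M\to\Z_{>0}$, and an oriented $d$-plane $T_xM\subset T_xX$ for each $x\in M$, with the following property. Each point of $M$ has an open neighborhood $U\subset X$ containing oriented smooth $d$-dimensional submanifolds $B_1,\dots,B_\ell$, closed in $U$ and not necessarily distinct, such that
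\begin{itemize}
\item[{\rm (a)}] $M\cap U=B_1\cup\dots\cup B_\ell$;
\item[{\rm (b)}] $T_xB_i=T_xM$ as oriented planes, for all $i$ and all $x\in B_i$;
\item[{\rm (c)}] $\La(x)=\#\{i \mid x\in B_i\}$ for all $x\in M\cap U$.
\end{itemize}
The $B_i$ are called {\bf local branches}.
\end{defn}

From now on we say simply {\bf branched submanifold}. If $X$ has boundary, the branches are required to be neat submanifolds. By shrinking $U$ we may always assume that a given point $x\in M$ lies on all the branches, so that $\ell=\La(x)$.

By (a) and (b) the planes $T_xM$ vary continuously, so $M$ has an oriented normal bundle $\nu$ of rank $k$. A {\bf framing} is an orientation preserving trivialization of $\nu$. Given a Riemannian metric, we set
$$
\vol(M):=\int_M\La\,d\mathcal H^d,\qquad
[M](\alpha):=\int_M\La(x)\,\alpha(T_xM)\,d\mathcal H^d(x)\quad\text{for }\alpha\in\Omega^d(X).
$$
Over $U$ the current $[M]$ is the sum of the currents of integration over the $B_i$. Hence, if $X$ is closed, $[M]$ is an integral cycle of mass $\vol(M)$. We say that $M$ {\bf represents} the class of this cycle.

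We use the basic theory of integral currents~\cite{FF,F}. In particular, they compute the singular homology of compact manifolds, they satisfy the homotopy formula, and an integral $d$-current is annihilated by any smooth map that has rank less than $d$ on its support. We also use Pontryagin's correspondence between homotopy classes of maps to $S^k$ and framed cobordism classes of submanifolds~\cite[\S7]{Mi}.

For a based space $Y$, let $\SP^mY:=Y^m/\Sym_m$ be the $m$-fold symmetric product. Adding the base point gives inclusions $Y=\SP^1Y\subset\SP^2Y\subset\cdots$, with union $\SP^\infty Y$. Here are the remaining results that we need.

\begin{itemize}
\item[(F1)] {\bf (Polyhedral approximation.)} Let $T$ be an integral $d$-cycle in a closed oriented Riemannian manifold $X$, and let $\eps>0$. Then there are a smooth triangulation of $X$ and a simplicial integral $d$-cycle $P$ with $\mass(P)<\mass(T)+\eps$ and $P-T=\p R_0$, where $R_0$ is integral and $\mass(R_0)<\eps$. This is the Federer--Fleming approximation theorem \cite[4.2.20]{F}, in the form for manifolds given in \cite[\S4]{ABCD}.

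\item[(F2)] {\bf (Dold--Thom~\cite{DT}.)} $\SP^\infty S^k$ is a $K(\Z,k)$, and the inclusion of $S^k$ generates $\pi_k$.

\item[(F3)] {\bf (Dold--Puppe \cite[\S12]{DP}}; see also \cite{KK}.{\bf )} If $k\ge2$, then
$$
H_i(\SP^jS^k,\SP^{j-1}S^k;\Z)=0\qquad\text{for } i<k+2j-2.
$$
Since these spaces are simply connected, it follows that the pair $(\SP^\infty S^k,\SP^mS^k)$ is $(k+2m-1)$-connected.

\item[(F4)] {\bf (Regular actions \cite[III.1]{Br}.)} Let a finite group $G$ act simplicially on a finite complex. After two barycentric subdivisions one obtains a complex $K$ with the following properties. The quotient $K/G$ is a simplicial complex, and the projection maps each simplex of $K$ isomorphically onto a simplex of $K/G$. Moreover, an element of $G$ that fixes a point also fixes every vertex of the smallest simplex containing that point.

\item[(F5)] {\bf (Transfer \cite[III.7]{Br}.)} Let $\F$ be a field in which $|G|\ne0$. If $Z$ is a finite $G$-complex and $Z_0$ is an invariant open subset, then pullback identifies $H^*(Z/G,Z_0/G;\F)$ with $H^*(Z,Z_0;\F)^G$.
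\end{itemize}

\subsection{Examples and outline}

The two local models below show why branched submanifolds are more flexible than they first appear. In both, $\chi:[0,\infty)\to[0,1]$ is a smooth function that vanishes exactly on $[0,1]$ and equals $1$ on $[2,\infty)$, and we ignore the compactness requirement.

\begin{example}\rm
(i) Let $M=\{(z,w)\in\C^2\mid w^2=\chi(|z|)^2z\}$, with weight $2$ over the disc $|z|\le1$ and weight $1$ elsewhere. Its local branches are the graphs $w=\pm\chi(|z|)\sqrt z$. Suppose that $(M,\La)$ were the image, counted with multiplicity, of a properly immersed surface. Then the projection to the $z$-plane would be a double covering of $\C$, and hence trivial. This is impossible, because $M$ is connected over the circle $|z|=2$. Thus local branches need not assemble into a manifold.

\smallskip

\noindent (ii) Let $M\subset\C^2$ be the union of the graphs $w=0$ and $w=\chi(|z|)z$. Outside a compact set this is a pair of complex lines with intersection number $1$, but the sheets are tangent wherever they meet. Thus intersection numbers can be absorbed by the branching, and a branched submanifold with trivial normal bundle may represent a class with nonzero square. \er
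\end{example}

\begin{rmk}\label{rmk:out}\rm {\bf (Outline of the proof of Theorem A.)}
Pontryagin's construction converts a map to $S^k$ into a framed submanifold. Not every class in $H^k(X;\Z)$ comes from such a map, but by (F2) every class comes from an $m$-valued map, that is, a map to $\SP^mS^k$. In general an $m$-valued map cannot be written locally as $m$ single-valued ones. (This issue is familiar from the liftable multisections of Fukaya--Ono~\cite{FO}.) The main step, Lemma~\ref{le:lift}, deforms any $m$-valued map to one that does split locally into smooth maps, and moreover into maps that are tangent wherever they agree. The deformation does not increase $m$ or subdivide the weights. The preimage of a generic point is then a branched submanifold with integer weights.

To control the volume we follow the scheme of \cite{ABCD}. We approximate $T$ by a polyhedral cycle, modify this cycle near a skeleton of lower dimension, and then squeeze the modified part until its volume is small. \er
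\end{rmk}

\begin{rmk}\rm
The local branches that we construct have contact of infinite order wherever they meet. Hence $M$ has a well defined continuous second fundamental form. The identity that defines Hutchinson's curvature varifolds~\cite{H} is local and additive, so it holds for $(M,\La)$. Therefore every integral homology class contains an integral cycle whose associated varifold has bounded second fundamental form, and the infimum of the volumes of these cycles is the least mass in the class. \er
\end{rmk}

\section{The main arguments}

In \S\ref{ss:pont} we develop the multivalued Pontryagin construction. Theorem~A is deduced from it in \S\ref{ss:A}, using a squeezing lemma whose proof is postponed to \S\ref{ss:squeeze}. In \S\ref{ss:B} we run the construction backwards to prove Theorem~B.

\subsection{The multivalued Pontryagin construction}\label{ss:pont}

Our model for the $k$-sphere is the boundary $\Sph:=\p\Delta^{k+1}\subset\R^{k+2}$ of the standard simplex, with a vertex as base point. Let $\pi:\Sph^m\to\SP^m\Sph$ be the projection from the $m$-fold product.

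\begin{lemma}\label{le:lift}
Let $N$ be a compact smooth manifold. Then every continuous map $\phi:(N,\p N)\to(\SP^m\Sph,\Sph)$ is homotopic, as a map of pairs, to a map $\psi$ with the following property. Each point of $N$ has a neighborhood $U$ on which
$$
\psi=\pi\circ(\psi_1,\dots,\psi_m),
$$
where the maps $\psi_i:U\to\Sph$ are smooth as maps to $\R^{k+2}$, and
\begin{equation}\label{eq:flat}
\psi_i(x)=\psi_j(x)\quad\Longrightarrow\quad \psi_i-\psi_j\ \text{ vanishes to infinite order at } x.
\end{equation}
\end{lemma}

\begin{proof}
The product $\Sph^m$ is a complex of convex cells on which $\Sym_m$ acts by cellwise affine maps. By repeated barycentric subdivision we obtain a triangulation $K$ of $\Sph^m$ as in (F4). Its simplices are affine simplices in $(\R^{k+2})^m$. The quotient $K/\Sym_m$ triangulates $\SP^m\Sph$ and contains $\Sph$ as a subcomplex. By simplicial approximation we may assume that $\phi$ is simplicial for some triangulation of $N$.

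Choose a smooth partition of unity $(s_v)$, indexed by the vertices $v$ of $N$, such that the support of $s_v$ lies in the open star of $v$. Put
$$
t_v:=\frac{\theta(s_v)}{\sum_u\theta(s_u)},\qquad\text{where }\theta(s)=e^{-1/s}\text{ for } s>0,\quad \theta(0)=0.
$$
This is a smooth partition of unity with the same supports, and each $t_v$ vanishes to infinite order at every one of its zeros.

If $x_0$ lies in the interior of a simplex $\sigma$, then $t_v$ vanishes near $x_0$ unless $v$ is a vertex of $\sigma$. Hence the formula $q(x):=\sum_vt_v(x)\,v$ defines a continuous map $q:N\to N$ that sends each closed simplex into itself. The linear homotopy from $q$ to the identity preserves $\p N$. We define $\psi:=\phi\circ q$.

With $x_0$ and $\sigma$ as above, choose a simplex $\tau$ of $K$ that projects isomorphically onto $\phi(\sigma)$. For each vertex $v$ of $\sigma$, let
$$
w_v=(w_{v,1},\dots,w_{v,m})\in\Sph^m
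$$
be the vertex of $\tau$ that lies over $\phi(v)$. Then, for $x$ near $x_0$, the point
$$
\widetilde\psi(x):=\sum_{v\in\sigma}t_v(x)\,w_v\ \in\ \tau
$$
projects to $\psi(x)$. Its components $\psi_i=\sum_{v\in\sigma}t_v\,w_{v,i}$ are smooth.

Now suppose that $\psi_i(x)=\psi_j(x)$. Then the transposition $(i\,j)$ fixes $\widetilde\psi(x)$. The vertices of the smallest simplex containing $\widetilde\psi(x)$ are the $w_v$ with $t_v(x)>0$. By (F4) we therefore have $w_{v,i}=w_{v,j}$ for all such $v$. It follows that
$$
\psi_i-\psi_j=\sum_{v\in\sigma,\ t_v(x)=0}t_v\cdot(w_{v,i}-w_{v,j}),
$$
and each term on the right vanishes to infinite order at $x$.
\end{proof}

\begin{prop}\label{prop:fill}
Let $N$ be a compact oriented $n$-manifold with a given collar $\p N\times[0,1)$. Let $\Sigma\subset\p N$ be a closed $(d-1)$-dimensional submanifold with a normal framing in $\p N$, and suppose that its class in $H_{d-1}(N;\Z)$ is zero. Then there is a framed branched $d$-submanifold $(M_N,\La)$ of $N$ with $\La\le\lfloor d/2\rfloor+1$ that agrees near $\p N$ with the framed submanifold $\Sigma\times[0,1)$, taken with weight $1$.
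\end{prop}

\begin{proof}
Put $m:=\lfloor d/2\rfloor+1$, so that $n=k+d\le k+2m-1$.

\medskip

\noindent{\bf Step 1:} {\it Construction of an $m$-valued map.}

Let $g:\p N\to\Sph$ be the Pontryagin map of $\Sigma$. It pulls back the generator of $H^k(\Sph;\Z)$ to the Poincar\'e dual of $[\Sigma]\in H_{d-1}(\p N;\Z)$. By hypothesis $[\Sigma]$ is the boundary of a class in $H_d(N,\p N;\Z)\cong H^k(N;\Z)$, so this pullback extends over $N$. Hence by (F2) the map $g$ extends to a map $N\to\SP^\infty\Sph$.

If $k\ge2$, then (F3) and the inequality $n\le k+2m-1$ allow us to deform this extension, relative to $\p N$, into $\SP^m\Sph$. If $k=1$, then $\Sph$ is itself a $K(\Z,1)$, and $g$ extends to a map $N\to\Sph$. In both cases we obtain
$$
\phi:(N,\p N)\to(\SP^m\Sph,\Sph),\qquad \phi|_{\p N}=g.
$$
Let $\psi$ be the map given by Lemma~\ref{le:lift}, and cover $N$ by finitely many sets $U$ as in that lemma.

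\medskip

\noindent{\bf Step 2:} {\it The preimage of a point.}

Let $F$ be an open top-dimensional face of $\Sph$, which we identify with an open subset of $\R^k$. Each $\psi_i$ is a smooth map to $\R^k$ on the open set $\psi_i^{-1}(F)$. By Sard's theorem there is $c\in F$ that is a regular value of all these finitely many maps and of their restrictions to $\p N$. Let $\La(x)\le m$ be the multiplicity with which $c$ occurs in $\psi(x)$, and put $M':=\{x\mid\La(x)>0\}$.

In each $U$ the sets $B_i:=\psi_i^{-1}(c)$ are neat submanifolds, closed in $U$, and they satisfy conditions (a) and (c) of Definition~\ref{def:br}. In particular, $M'$ is compact. By \eqref{eq:flat}, all the maps $\psi_i$ that take the value $c$ at a point $x$ have the same surjective differential
$$
A_x:T_xN\to\R^k.
$$
This does not depend on the local splitting of $\psi$. Indeed, if $\gamma$ is a smooth path starting at $x$, then for small $t$ every point of $\psi(\gamma(t))$ near $c$ has the form $c+tA_x\dot\gamma(0)+o(t)$.

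Define $T_xM':=\ker A_x$, and orient this plane and the branches using $A_x$ and the orientation of $N$. Then condition (b) holds, and $A$ is a framing of $M'$.

\medskip

\noindent{\bf Step 3:} {\it Correction at the boundary.}

Since $\psi(\p N)\subset\Sph$ and $c$ is not the base point, we have $\La=1$ on $M'\cap\p N$. Hence near $\p N$ the set $M'$ is an ordinary neat framed submanifold of weight $1$. Its boundary $\Sigma'$ is the Pontryagin manifold of $\psi|_{\p N}:\p N\to\Sph$.

This map is homotopic to $g$. Therefore there is a framed cobordism in $\p N\times[0,1]$ from $\Sigma'$ to $\Sigma$, which we may take to be a product near its ends. Attach it to $(N,M')$, using a collar of $\p N$ in which $M'$ is a product. Finally, identify $N\cup(\p N\times[0,1])$ with $N$ by a diffeomorphism that takes the product structure near the new boundary to the given collar. This gives $M_N$.
\end{proof}

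\subsection{Proof of Theorem A}\label{ss:A}

If $P$ is a weighted union of $d$-dimensional submanifolds of $X$ and $H:X\to X$ is smooth, we write $\int_PJH$ for the weighted integral of the Jacobian of the restriction of $H$ to these submanifolds. The next lemma is a version of the squeezing argument in \cite{ABCD}. It is proved in \S\ref{ss:squeeze}.

\begin{lemma}\label{le:squeeze}
Let $P$ be a simplicial integral $d$-cycle in a smooth triangulation of the closed Riemannian manifold $X$, let $Q$ be the $(d-1)$-skeleton, and let $\eps>0$. Then there is a smooth family of maps $H^s:X\to X$, $s\in[0,1]$, such that:
\begin{itemize}
\item[{\rm (i)}] $H^1=\id$, and $H^s$ is a diffeomorphism for $s>0$;
\item[{\rm (ii)}] $H^0$ has rank less than $d$ on an open neighborhood $V$ of $Q$;
\item[{\rm (iii)}] $\int_PJH^0<\mass(P)+\eps$, and $H^0_\#P-P=\p R_1$ for an integral current $R_1$ with $\mass(R_1)<\eps$.
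\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~A]
It suffices to prove the theorem with $4\eps$ in place of $\eps$. Choose $P$ and $R_0$ as in (F1), and then $H^s$, $V$ and $R_1$ as in Lemma~\ref{le:squeeze}. Write $P=\sum w_\sigma\,\sigma$, where the open $d$-simplices $\sigma$ that occur are oriented so that $w_\sigma>0$.

\medskip

\noindent{\bf Step 1:} {\it The part away from the skeleton.}

Choose a smooth function $f:X\to[0,\infty)$ with zero set $Q$. Let $r>0$ be a regular value of $f$ and of all the restrictions $f|_\sigma$, so small that
$$
N:=f^{-1}[0,r]\ \subset\ V.
$$
The sets $\sigma':=\sigma\cap\{f\ge r\}$ are disjoint compact neat submanifolds of $\{f\ge r\}$. Their normal bundles are trivial because each $\sigma$ is contractible. Hence they have disjoint tubular neighborhoods $\sigma'\times D^k\subset\{f\ge r\}$, compatible with the orientations, that meet $\p N$ in $\p\sigma'\times D^k$. Choose distinct points $z_1,z_2,\ldots\in D^k$, and define
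$$
P':=\sum_\sigma\sum_{i=1}^{w_\sigma}\sigma'\times\{z_i\}.
$$
This is an embedded framed submanifold of $\{f\ge r\}$, with boundary $\Sigma\subset\p N$.

Let $C$ be the integral $(d+1)$-current swept out by moving each $\sigma'\times\{0\}$ linearly to $\sigma'\times\{z_i\}$, for $i=1,\dots,w_\sigma$. By the homotopy formula,
\begin{equation}\label{eq:E}
E:=P'-P-\p C\quad\text{is an integral $d$-current supported in } N.
\end{equation}
The map $H^0$ is already fixed, so we may take the $z_i$ so close to $0$ that
\begin{equation}\label{eq:small}
\mass(H^0_\#C)<\eps,\qquad \int_{P'}JH^0<\int_PJH^0+\eps<\mass(T)+3\eps.
\end{equation}

\medskip

\noindent{\bf Step 2:} {\it The part near the skeleton.}

Since $\p P=0$, equation \eqref{eq:E} gives $\Sigma=\p E$. Thus $\Sigma$ is null-homologous in $N$. Choose a two-sided collar of $\p N$ in whose outer half $P'$ is a product, and apply Proposition~\ref{prop:fill} with the inner half. The resulting $M_N$ fits together with $P'$ to form a framed branched submanifold
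$$
M_1:=M_N\cup P'
$$
of $X$, whose weights are at most $\lfloor d/2\rfloor+1$.

\medskip

\noindent{\bf Step 3:} {\it Squeezing.}

By \eqref{eq:E}, the integral current $[M_1]-P-\p C=[M_N]+E$ is supported in $N\subset V$, where $H^0$ has rank less than $d$. It is therefore annihilated by $H^0_\#$, so that
$$
H^0_\#[M_1]=H^0_\#P+\p H^0_\#C=T+\p\bigl(R_0+R_1+H^0_\#C\bigr).
$$

For $s>0$, let $M_s$ be the image of $M_1$ under the diffeomorphism $H^s$. This is a branched submanifold that satisfies (ii). The homotopy formula gives $[M_s]-H^0_\#[M_1]=\p R'_s$ with $\mass(R'_s)\to0$ as $s\to0$. Moreover,
$$
\vol\bigl(H^s(M_N)\bigr)\to\int_{M_N}JH^0=0,\qquad
\vol\bigl(H^s(P')\bigr)\to\int_{P'}JH^0.
$$
Together with \eqref{eq:small}, this shows that for small $s$ the branched submanifold $M:=M_s$ satisfies (i) and (iii) with $4\eps$ in place of $\eps$.
\end{proof}

\begin{cor}\label{cor:steenrod}
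Let $Z$ be a topological space and $a\in H_d(Z;\Z)$, where $d\ge1$. Then there are a framed branched $d$-submanifold $(M,\La)$ of some Euclidean space, with $\La\le\lfloor d/2\rfloor+1$, and a continuous map from a neighborhood of $M$ to $Z$ that takes the class of $M$ to $a$.
\end{cor}

\begin{proof}
Since we may take disjoint unions, it suffices to treat the case when $a$ is the image of a class in a finite connected complex. Replace this complex by a smooth regular neighborhood $W\subset\R^n$ with $n>d$. The double $X=\p(W\times[0,1])$, with its corners rounded, is a closed connected hypersurface in $\R^{n+1}$ that retracts onto a copy of $W$. Hence $a$ is the image of a class in $H_d(X;\Z)$. Apply Theorem~A to this class, and note that $X$ has trivial normal bundle in $\R^{n+1}$.
\end{proof}

\subsection{Proof of Theorem B}\label{ss:B}

We first construct the multivalued collapse map of a branched submanifold. Let $\gamma$ be an oriented Euclidean vector bundle of rank $k$ over a closed manifold. Let $Y$ be its Thom space, formed from the unit disc bundle, and let $Y_0\subset Y$ be the complement of the zero section. Denote the Thom class by $\tau\in H^k(Y,Y_0;\F)$.

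\begin{lemma}\label{le:collapse}
Let $(M,\La)$ be a branched submanifold of a closed oriented manifold $X$. Suppose that $\La\le m$, and that the normal bundle of $M$ is a pullback of $\gamma$. Let $\F$ be a field in which $m!\ne0$, and let $u\in H^k(X;\F)$ be Poincar\'e dual to the class of $M$. Then there are a map $\phi:X\to\SP^mY$ and a class $\iota\in H^k(\SP^mY;\F)$ such that
$$
\phi^*\iota=u,\qquad \pi^*\iota=\sum_{i=1}^m\pr_i^*\tau\ \in H^k(Y^m;\F).
$$
Moreover, $\pi^*:H^*(\SP^mY;\F)\to H^*(Y^m;\F)$ is injective.
\end{lemma}

\begin{proof}
The last claim holds by (F5). For the same reason there is a relative class $\iota\in H^k(\SP^mY,\SP^mY_0;\F)$ with $\pi^*\iota=\sum_i\pr_i^*\tau$.

To construct $\phi$, fix a metric on $X$ and an orientation preserving isometric bundle map $b:\nu\to\gamma$. Cover $M$ by finitely many open sets $U'$, each of which is precompact in a set $U$ as in Definition~\ref{def:br} with at most $m$ branches. Choose $\delta>0$ so small that:
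\begin{itemize}
\item if $y$ has distance at most $\delta$ from $M$, then the ball of radius $3\delta$ about $y$ lies in one of the sets $U'$;
\item the normal exponential map of each branch in $U$ is an embedding on the vectors of length at most $2\delta$ that are based in the closure of $U'$.
\end{itemize}
For $y\in X$, consider the pairs $(x,v)$ with $x\in M$, $v\in\nu_x$, $|v|<\delta$ and $\exp_xv=y$. Define $\phi(y)$ to consist of the corresponding points $b(x,v/\delta)\in Y$, each taken with multiplicity $\La(x)$.

If $y$ has distance more than $\delta$ from $M$, then $\phi(y)$ is the base point. Near any other $y$, conditions (b) and (c) of Definition~\ref{def:br} show that $\phi=\pi\circ(\phi_1,\dots,\phi_m)$, where $\phi_i$ is the usual collapse map of the branch $B_i$ for $i\le\ell$, and is the constant map to the base point for $i>\ell$. Therefore $\phi$ is a continuous map of pairs
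$$
(X,X\less M)\to(\SP^mY,\SP^mY_0).
$$

Since $\F$ is a field, it remains to compare $\phi^*\iota$ with $u$ on smooth singular $k$-cycles. We may assume that their simplices and faces are transverse to the finitely many local branches. Such a simplex has boundary disjoint from $M$, and meets $M$ in finitely many points $x$. By excision, the value of the relative class $\phi^*\iota$ on the simplex is a sum of contributions from these points.

Near $x$ we have $\phi^*\iota=\sum_i\phi_i^*\tau$, which is the sum of the Thom classes of the branches. Hence the contribution of $x$ is $\La(x)$ times the sign of the intersection. The total is the intersection number with $[M]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~B]
(i) Put $j:=\lfloor d/2\rfloor$. Let $X=\C P^{j+1}$ if $d$ is even, and $X=\C P^{j+1}\times S^1$ if $d$ is odd. Let $a$ be dual to the hyperplane class $u$.

Suppose that $a$ is represented by a branched submanifold with trivial normal bundle and $\La\le m$. Apply Lemma~\ref{le:collapse} with $Y=S^2$ and $\F=\Q$. Since $(S^2)^m$ has dimension $2m$, we have $\pi^*(\iota^{m+1})=0$, and hence $u^{m+1}=0$. But $u^{j+1}\ne0$. Therefore $m\ge j+1$.

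\smallskip

(ii) We use Thom's obstruction $\beta\mathcal P^1$ and a version of his example~\cite{T}. Here $\beta$ is the mod $p$ Bockstein and $\mathcal P^1$ is the first Steenrod power.

Let $L$ and $L'$ be lens spaces with fundamental group $\Z/p$, of dimensions $2p+1$ and $3$. Let $x,x'$ generate their first cohomology groups with coefficients in $\F_p$, and put $y=\beta x$ and $y'=\beta x'$. The class
$$
u_0:=\beta(xx')=yx'-xy'\ \in H^3(L\times L';\F_p)
$$
is the reduction of an integral class. Since $(y')^p=0$, we have
$$
\beta\mathcal P^1u_0=\beta(y^px')=y^py'\ne0.
$$
Now take
$$
X:=L\times L'\times (S^1)^{d-2p-1}\times (S^1)^{k-3}.
$$
Let $u\in H^k(X;\F_p)$ be the product of $u_0$ with the top class of the last factor, and let $a\in H_d(X;\Z)$ be dual to an integral lift of $u$. Then $\beta\mathcal P^1u\ne0$.

Suppose that $a$ is represented by a branched submanifold with $\La\le m<p$. Apply Lemma~\ref{le:collapse} with $\F=\F_p$, taking $\gamma$ to be the tautological bundle over a sufficiently large oriented Grassmannian. Because $H^*(BSO(k);\F_p)$ vanishes in odd degrees, the universal Thom class is annihilated by the operation $\beta\mathcal P^1$, which has odd degree. Hence $\beta\mathcal P^1\tau=0$, and so $\pi^*(\beta\mathcal P^1\iota)=0$. As $\pi^*$ is injective, this gives $\beta\mathcal P^1\iota=0$, and therefore $\beta\mathcal P^1u=0$. This is a contradiction.
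\end{proof}

\section{Further details and constructions}

\subsection{The squeezing maps}\label{ss:squeeze}

\begin{proof}[Proof of Lemma~\ref{le:squeeze}]
Let $Q^j$ be the $j$-skeleton. By induction on $j=-1,0,\dots,d-1$ we construct families $H_j^s$ that satisfy (i) and (iii), and are such that $H_j^0$ has rank less than $d$ on an open neighborhood $V_j$ of $Q^j$. We begin with $H_{-1}^s=\id$ and $V_{-1}=\emptyset$. Suppose that $H_{j-1}^s$ and $V_{j-1}$ have been constructed.

For each open $j$-simplex $\sigma$, the set $\sigma\less V_{j-1}$ is compact. Choose a compactly supported smooth function $\chi_\sigma:\sigma\to[0,1]$ that equals $1$ near this set. Also fix a smooth nonincreasing function $\rho:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

For small $\delta>0$, the normal exponential maps embed the normal disc bundles of radius $3\delta$, over precompact neighborhoods of the supports of the $\chi_\sigma$, as disjoint tubes that meet $Q^j$ only in their zero sections. In the coordinates $(y,v)$ on these tubes, define
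$$
h^s(y,v):=\Bigl(y,\ \bigl(1-(1-s)\,\chi_\sigma(y)\,\rho(|v|/\delta)\bigr)\,v\Bigr),
$$
and extend $h^s$ by the identity. These maps have the following properties.
\begin{itemize}
\item We have $h^1=\id$. On each normal ray $h^s$ has derivative at least $s$, so $h^s$ is a diffeomorphism for $s>0$.
\item The map $h^0$ fixes $Q^j$ pointwise, and has rank $j$ near $Q^j\less V_{j-1}$.
\item The differential of $h^s$ is bounded independently of $s$ and $\delta$, and $|\p_sh^s|\le2\delta$.
\item The map $h^s$ is the identity outside the $2\delta$-neighborhood of $Q^j$.
\end{itemize}

Put $H_j^s:=H_{j-1}^s\circ h^s$. Then (i) holds. Near a point of $Q^j\less V_{j-1}$ the map $h^0$ has rank less than $d$. A point of $Q^j\cap V_{j-1}$ has a neighborhood that is mapped by $h^0$ into $V_{j-1}$. Hence $H_j^0$ has rank less than $d$ on a neighborhood $V_j$ of $Q^j$.

It remains to check (iii). Since $j<d$, the mass of $P$ in the $2\delta$-neighborhood of $Q^j$ tends to $0$ with $\delta$. Because the differential of $h^0$ is uniformly bounded, it follows that
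$$
\int_PJH_j^0\ \longrightarrow\ \int_PJH_{j-1}^0\qquad\text{as }\delta\to0.
$$
Further, the homotopy $s\mapsto H_{j-1}^0\circ h^s$ shows that $(H_j^0)_\#P-(H_{j-1}^0)_\#P$ bounds an integral current of mass $O(\delta)$. The inequalities in (iii) are strict, so they continue to hold for $H_j^0$ when $\delta$ is small. Finally, we take $H^s:=H_{d-1}^s$ and $V:=V_{d-1}$.
\end{proof}

\subsection{Solenoidal manifolds}\label{ss:sol}

We use the definitions in \cite{S2,V}. A solenoidal $n$-manifold with boundary is a compact metrizable space with an atlas of charts $D\times\mathcal C$, where $D$ is open in a closed half-space of $\R^n$ and $\mathcal C$ is a Cantor set. The coordinate changes are locally of the form $(x,t)\mapsto(f(x,t),g(t))$, where $f$ is smooth in $x$ with derivatives that are continuous in $(x,t)$. The path components are $n$-manifolds, called leaves. The solenoidal manifold is closed if its boundary is empty.

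The following argument is a geometric form of the Eilenberg swindle.

\begin{proof}[Proof of Theorem~C]
{\bf Step 1:} {\it Construction of a filling.}

Let $\overline{\mathbb N}=\{0,1,2,\dots,\infty\}$ be the one-point compactification of the natural numbers, with the convention $\infty+1=\infty$. Define
$$
\mathcal L:=\bigl([0,1]\times\overline{\mathbb N}\bigr)\big/\bigl((1,j)\sim(0,j+1)\bigr).
$$
Thus $\mathcal L$ is a half-line spiraling onto a circle.

The shift $j\mapsto j+1$ is a homeomorphism from $\overline{\mathbb N}$ onto the complement of the isolated point $0$. Hence $\mathcal L$ is compact and metrizable, the point $(0,0)$ has the open neighborhood $[0,1)\times\{0\}$, and every other point lies in a chart of the form $(\text{open interval})\times\overline{\mathbb N}$. These charts are compatibly oriented.

If $\mathcal C$ is a Cantor set, then so is $\mathcal C\times\overline{\mathbb N}$. Therefore $\Ww_0:=\Ss\times\mathcal L$ is a solenoidal $(n+1)$-manifold, whose boundary is $\Ss\times\{(0,0)\}$. An orientation of $\Ss$ extends over $\Ww_0$. This proves the first two claims.

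\medskip

\noindent{\bf Step 2:} {\it Making the leaves dense.}

Suppose that every leaf of $\Ss$ is dense, and let $D\times\mathcal C$ be a chart of $\Ss$ in which $D$ is a ball. Put
$$
B:=D\times(0,1),\qquad \mathcal T:=\mathcal C\times\overline{\mathbb N}.
$$
Then the interior chart $B\times\mathcal T$ meets every leaf of $\Ww_0$. Since $\mathcal T$ is a Cantor set, it has a homeomorphism $h$ all of whose orbits are dense, for example one conjugate to the dyadic odometer.

Choose disjoint closed balls $B_0,B_1\subset B$, and remove their interiors over all of $\mathcal T$. Then glue in $S^n\times[0,1]\times\mathcal T$ in such a way that the tube over $t$ joins $\p B_0\times\{t\}$ to $\p B_1\times\{h(t)\}$, respecting the orientation if there is one. The result $\Ww$ is a solenoidal manifold with boundary $\Ss$.

Put $B':=B\less(B_0\cup B_1)$. The leaves have dimension at least $2$, so removing the balls disconnects neither $B$ nor any leaf. Hence each leaf of $\Ww$ meets $B'\times\mathcal T$ in a set $B'\times\mathcal T'$, where $\mathcal T'$ is nonempty and $h$-invariant, and therefore dense in $\mathcal T$. The closure of the leaf is thus a union of leaves that contains $B'\times\mathcal T$. Since every leaf meets this set, the closure is all of $\Ww$.
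\end{proof}

\begin{thebibliography}{ABCD}

\bibitem[ABCD]{ABCD} F.~Almgren, W.~Browder, G.~Caldini and C.~De Lellis, Optimal smooth approximation of integral cycles, arXiv:2411.17678.

\bibitem[Ba]{Ba} N.~Baas, On bordism theory of manifolds with singularities, {\it Math. Scand.} {\bf 33} (1973), 279--302.

\bibitem[Br]{Br} G.~Bredon, {\it Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[CMS]{CMS} K.~Cieliebak, I.~Mundet i Riera and D.~Salamon, Equivariant moduli problems, branched manifolds, and the Euler class, {\it Topology} {\bf 42} (2003), 641--700.

\bibitem[DP]{DP} A.~Dold and D.~Puppe, Homologie nicht-additiver Funktoren. Anwendungen, {\it Ann. Inst. Fourier} {\bf 11} (1961), 201--312.

\bibitem[DT]{DT} A.~Dold and R.~Thom, Quasifaserungen und unendliche symmetrische Produkte, {\it Ann. of Math.} {\bf 67} (1958), 239--281.

\bibitem[E]{E} S.~Eilenberg, On the problems of topology, {\it Ann. of Math.} {\bf 50} (1949), 247--260.

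\bibitem[F]{F} H.~Federer, {\it Geometric Measure Theory}, Springer, 1969.

\bibitem[FF]{FF} H.~Federer and W.~Fleming, Normal and integral currents, {\it Ann. of Math.} {\bf 72} (1960), 458--520.

\bibitem[FO]{FO} K.~Fukaya and K.~Ono, Arnold conjecture and Gromov--Witten invariant, {\it Topology} {\bf 38} (1999), 933--1048.

\bibitem[H]{H} J.~Hutchinson, Second fundamental form for varifolds and the existence of surfaces minimising curvature, {\it Indiana Univ. Math. J.} {\bf 35} (1986), 45--71.

\bibitem[KK]{KK} S.~Kallel and R.~Karoui, Symmetric joins and weighted barycenters, {\it Adv. Nonlinear Stud.} {\bf 11} (2011), 117--143.

\bibitem[Mc]{Mc} D.~McDuff, Groupoids, branched manifolds and multisections, {\it J. Symplectic Geom.} {\bf 4} (2006), 259--315.

\bibitem[Mi]{Mi} J.~Milnor, {\it Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

\bibitem[MP]{MP} V.~Mu\~noz and R.~P\'erez-Marco, Ergodic solenoidal homology, arXiv:math/0702501.

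\bibitem[S1]{S1} D.~Sullivan, Singularities in spaces, in {\it Proceedings of Liverpool Singularities Symposium II}, Lecture Notes in Math. {\bf 209}, Springer, 1971, 196--206.

\bibitem[S2]{S2} D.~Sullivan, Solenoidal manifolds, {\it J. Singul.} {\bf 9} (2014), 203--205.

\bibitem[T]{T} R.~Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables, {\it Comment. Math. Helv.} {\bf 28} (1954), 17--86.

\bibitem[V]{V} A.~Verjovsky, Low-dimensional solenoidal manifolds, arXiv:2203.10032.

\bibitem[W]{W} R.~F.~Williams, Expanding attractors, {\it Publ. Math. IH\'ES} {\bf 43} (1974), 169--203.

\end{thebibliography}
\end{document}
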